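\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\markov}{\mathcal{M}}
\newcommand{\val}{\mathcal{L}_{\aut}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expected}{\mathbb{E}}
\newcommand{\distrib}{\mathbb{D}}
\newcommand{\flimavg}{\textsc{LimAvg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\introPara}[1]{\smallskip\noindent\emph{#1}.}

\title{Limit-average automata over Markov chains:\\ approximation by a single long prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michaliszyn and Otop proved that the expected value and the distribution of a non-deterministic limit-average automaton, on words drawn from a Markov chain, can be approximated in time exponential in the automaton and polynomial in the chain and in the inverse of the precision. We give a short, self-contained proof of this theorem.

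We cut the random word into independent blocks on which the automaton has one and the same idempotent transition relation. The law of large numbers then shows that the value of the word is close to the optimal average on one long prefix, which is evaluated by repeated squaring. The argument treats all automata and all Markov chains at once. One further step makes the degree of the polynomial independent of the automaton.
\end{abstract}

\section{Introduction}

A limit-average automaton pays a rational weight for each transition it takes, and assigns to an infinite word the infimum of the long-run average costs of its runs~\cite{CDH}. Such automata specify quantities like the mean response time of a system or its rate of errors.

\introPara{Random inputs}
If the system is modelled by a Markov chain, the value of its output is a random variable, whose expectation and distribution one would like to know. For a deterministic automaton this is a question about a finite weighted Markov chain~\cite{CHO}. A non-deterministic automaton is harder to analyse, because it chooses its run knowing the entire word.

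\introPara{The approximation theorem}
Michaliszyn and Otop~\cite{MO18,MO20} showed that the exact expected value is uncomputable. Their main theorem states that the value of a word is measurable, and that its expectation and distribution can be $\epsilon$-approximated in time exponential in the automaton $\aut$ and polynomial in the Markov chain $\markov$ and in $1/\epsilon$.

Their proof, the only one we know of, starts with a special class of \emph{recurrent} automata and the uniform distribution. It relaxes runs to \emph{jumping runs} and compares the two by a synchronisation argument. It is then adapted to other Markov chains, and finally to other automata, whose strongly connected components are classified as \emph{permanent} or \emph{transitory}.

\paragraph*{Our contributions}
We prove the theorem without these notions and without passing through special cases.
\begin{itemize}
\item The value of a word is a Borel function, by K\"onig's lemma (Lemma~\ref{l:borel}).
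\item For an explicit $k$ with exponentially many digits, the value of a random word is close to the least average cost of a run on its first $k$ letters (Lemma~\ref{l:prefix}). This is the new part of the proof.
\item Hence the approximation algorithm only has to square the Markov chain $\log k$ times, rounding as it goes. This gives the theorem of Michaliszyn and Otop (Theorem~\ref{th:main}).
\end{itemize}
Both this algorithm and that of~\cite{MO20} tabulate rounded matrices indexed by pairs of states, so the degree of the polynomial depends on $\aut$. The last section, which the preceding proof does not need, strengthens the bound to $2^{\poly(|\aut|)}\cdot(|\markov|/\epsilon)^{O(1)}$ (Theorem~\ref{th:degree}).

\paragraph*{Related work} The proof draws on ideas from several sources.

\introPara{Weighted automata on random words}
The computational questions and the idea of repeatedly squaring a distribution of rounded min-plus matrices are taken from~\cite{MO18,MO20}. We use no result of these papers. Exact evaluation is studied in a broader framework in~\cite{HKMS}.

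\introPara{Idempotent factorisations}
Cutting an infinite word into blocks with a common idempotent image goes back to B\"uchi's use of Ramsey's theorem~\cite{Buchi}. Lemma~\ref{l:blocks} is a probabilistic version. It rests on a standard device of semigroup theory, an idempotent in a minimal right ideal.

\introPara{Random max-plus products}
Laws of large numbers for such products were proved by Cohen~\cite{Cohen}, Baccelli~\cite{Baccelli} and Merlet~\cite{Merlet}, among others. Our blocks lead to the case of \emph{fixed support}, where the positions of the finite entries are not random. In that case Baccelli expresses the growth rate as an extremum over components, and the proof of Lemma~\ref{l:prefix} has the same shape. Regeneration at a fixed pattern appears in the work of Mairesse~\cite{Mairesse} and of Gaubert and Hong~\cite{GH}, under the hypothesis that some product forgets the initial vector. Our pattern concerns only the unweighted automaton, and it always exists.

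\introPara{Summaries of distributions}
The last section combines Carath\'eodory's reduction of supports with the idea of refining only heavy dyadic boxes, which is familiar from data streams~\cite{HSST}.

\section{Preliminaries}

\Paragraph{Weighted automata}
A \emph{$\flimavg$-automaton} $\aut=(\Sigma,Q,Q_0,\delta,C)$ has a finite alphabet $\Sigma$, a set $Q$ of $n\geq1$ states, initial states $Q_0\subseteq Q$, transitions $\delta\subseteq Q\times\Sigma\times Q$ and weights $C\colon\delta\to\mathbb{Q}$. A \emph{segment} over a word is a sequence of consecutive transitions that spells this word. A \emph{run} is a segment that starts in $Q_0$. The \emph{cost} of a finite segment is the sum of its weights. The \emph{value} of $w\in\Sigma^\omega$ is
\[
\val(w)=\inf_{\pi\text{ a run on }w}\ \limsup_{k\to\infty}\ \frac{\text{cost of the first $k$ transitions of }\pi}{k}.
\]
We write $V_k(w)$ for the least cost of a run on the first $k$ letters of $w$. An infimum or minimum of the empty set is $\infty$.

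\Paragraph{Cost matrices}
For a finite word $u$, let $C(u)[q,r]$ be the least cost of a segment from $q$ to $r$ over $u$. We write $q\xrightarrow{u}r$ if it is finite. Then $C(uv)=C(u)\otimes C(v)$, where $(X\otimes X')[q,r]=\min_{q'}(X[q,q']+X'[q',r])$.

\subsection{Random words}

A \emph{Markov chain} $\markov=(\Sigma,S,s_0,E)$ has a set $S$ of $m$ states and starts in $s_0$. In state $s$ it emits $a$ and moves to $s'$ with rational probability $E(s,a,s')$. An \emph{edge} is a triple $(s,a,s')$ of positive probability, and $p$ denotes the least probability of an edge. A \emph{path} is a sequence of consecutive edges, and a \emph{cycle} is a non-empty path that ends where it starts. The automaton reads a path by reading its letters, so we regard $\val$ and $V_k$ as functions of the random infinite path from $s_0$. The sizes $|\aut|$ and $|\markov|$ count all numbers in binary. In particular, $\log(1/p)\leq|\markov|$.

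We use three textbook facts~\cite{Durrett}: the strong Markov property, the strong law of large numbers for integrable independent and identically distributed (i.i.d.) variables, and Doob's inequality. The last one states that independent variables $\xi_i$ of mean zero satisfy $\expected\max_{j\leq k}(\xi_1+\dots+\xi_j)^2\leq4\sum_{i\leq k}\expected\,\xi_i^2$.

\subsection{Computational questions}

Let $\distrib(\lambda)=\prob(\val\leq\lambda)$. The following questions are those of~\cite{MO20}. Their input consists of $\aut$, $\markov$ and rationals $\lambda$ and $\epsilon>0$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\emph{Approximate expected value}: output a rational within $\epsilon$ of $\expected\,\val$, or report that $\expected\,\val=\infty$.

\smallskip
\emph{Approximate distribution}: output a rational in $[\distrib(\lambda-\epsilon)-\epsilon,\ \distrib(\lambda+\epsilon)+\epsilon]$.
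}}
\medskip

\noindent We may assume $\epsilon\leq1$. Running times omit a polynomial in the bit lengths of $\lambda$ and $\epsilon$.

\section{Basic properties}\label{s:basic}

We first check that the questions are well posed.

\begin{lemma}\label{l:borel}
The function $\val\colon\Sigma^\omega\to\mathbb{R}\cup\{\infty\}$ is Borel measurable.
\end{lemma}
\begin{proof}
We have $\val(w)<x$ if and only if there are a rational $c<x$ and an integer $K$ such that, for some run on $w$ and all $k$, the first $k$ transitions cost at most $ck+K$. Fix $c$ and $K$. By K\"onig's lemma, $w$ has such a run as soon as each of its prefixes has a finite run obeying these bounds. So $\{w\mid\val(w)<x\}$ is a countable union of closed sets.
\end{proof}

\Paragraph{Normalisation}
All weights lie in $[-W,W]$ for $W=2^{|\aut|}$. Applying $x\mapsto(x+W)/(2W)$ to the weights applies the same map to the values. We transform $\lambda$ accordingly and divide $\epsilon$ by $2W$. \emph{From now on all weights lie in $[0,1]$.}

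\Paragraph{Ramps}
A \emph{ramp} is a function $\varphi_{\lambda,c}(x)=\min(c,\max(0,x-\lambda))$ from $[0,\infty]$ to $[0,1]$, with rational parameters $\lambda$ and $0<c\leq1$. Ramps are non-decreasing, and $1$-Lipschitz on finite arguments. They let us treat both questions together.

\begin{lemma}\label{l:ramps}
In time $2^{O(n)}\poly(|\aut|,|\markov|)$, each question reduces to computing $\expected\,\varphi(\val)$ up to $\epsilon^2$ for one ramp $\varphi$.
\end{lemma}
\begin{proof}
The number $1-\frac1\epsilon\expected\,\varphi_{\lambda,\epsilon}(\val)$ lies between $\distrib(\lambda)$ and $\distrib(\lambda+\epsilon)$, which settles the distribution question. By K\"onig's lemma, $\expected\,\val=\infty$ exactly when some finite path from $s_0$ has no run. The subset construction turns this into a reachability question on $S\times2^Q$. If there is no such path, then $\val=\varphi_{0,1}(\val)$ almost surely.
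\end{proof}

\section{Approximating the value on a prefix}

In this section we show that $V_k/k$ is close to $\val$ for a suitable $k$. The objects introduced here serve only the analysis, and the algorithm never computes them.

\Paragraph{Key ideas}
We cut the random path into long i.i.d.\ blocks, all of which connect the same pairs of states of $\aut$. The cheapest way to be in a fixed state $q$ at every cut then has a cost that is a sum of i.i.d.\ variables. No run does much better than the best such choice. Indeed, apart from a few blocks every run consists of at most $n$ loops, and a loop at $q$ can be made to visit $q$ at every cut by changing it only near the cuts.

\subsection{Markers and blocks}

The \emph{type} $[u]$ of a non-empty finite path $u$ consists of its first state, its last state and the relation $\xrightarrow{u}$ on $Q$. The types $[u]$ and $[v]$ determine $[uv]$. We put
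\[
N=m^2\,2^{n^2}\qquad\text{and}\qquad\theta=p^{3N},
\]
so that there are at most $N$ types. If two prefixes of a path have the same type, the part between them can be deleted without changing the type of the path. Hence each type is realised by a path of length at most $N$. Likewise, if a path can be extended to one of a given type, then at most $N$ further edges suffice.

A \emph{marker} is a cycle $z$ of length at most $N$ such that
\begin{enumerate}[(M1)]
\item $[zz]=[z]$, and
\item every finite path that begins with $z$ can be extended to a path of type $[z]$.
\end{enumerate}

\begin{lemma}\label{l:marker}
From every state of $\markov$ one can reach the first state of a marker.
\end{lemma}
\begin{proof}
Move to a state $s$ in a bottom strongly connected component of $\markov$. For a non-empty path $u$ from $s$, let $T(u)$ be the set of types of paths that begin with $u$. Choose $u$ with $T(u)$ minimal, so that $T(uv)=T(u)$ for every path $uv$. By the choice of $s$ we can extend $u$ to a cycle, so assume that it is one. The types of the powers of $u$ form a finite semigroup, and hence some power $z$ satisfies (M1). For every path $zv$ we have $[z]\in T(u)=T(zv)$, which is (M2). Both conditions depend only on $[z]$, so $z$ can be shortened to length at most $N$.
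\end{proof}

\begin{lemma}\label{l:blocks}
Let $\ell\geq N$ be an integer. To almost every path from $s_0$ one can assign a marker $z$ and a factorisation $x_0x_1x_2\cdots$ such that:
\begin{enumerate}[(a)]
\item $x_0$ ends with $z$, and each \emph{block} $x_i$, $i\geq1$, has the form $zy_iz$, type $[z]$ and length at least $\ell$;
\item conditioned on $(x_0,z)$, the blocks are i.i.d.;
\item $\expected\,|x_i|^2\leq\sigma^2$ for all $i\geq0$, where $\sigma=6\ell/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Generate the path edge by edge. Wait until it ends with $zz$ for some marker $z$, taking the shortest $z$ if there are several, and cut between the two copies. This fixes $x_0$ and $z$. Then repeat the following. Wait until the part after the last cut has the form
\[
uzz\qquad\text{with }[u]=[z]\text{ and }|u|\geq\ell,
\]
and again cut between the two copies of $z$.

The new block $uz$ has type $[z]$ by (M1). As $|u|\geq|z|$, the path $u$ begins with the copy of $z$ left over from the previous cut. This proves (a). Each wait ends at a stopping time at which the part after the new cut is exactly $z$, and $\markov$ is in the last state of $z$. The strong Markov property gives (b), provided that all waits end.

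Once a wait has lasted $\ell$ steps, there is always a continuation of at most $3N$ edges that ends it. For the first wait, go to a marker (Lemma~\ref{l:marker}) and traverse it twice. For a later one, restore the type $[z]$ by (M2) and append $zz$. This continuation has probability at least $\theta$, so all waits end almost surely. The wait that produces $x_i$ lasts at least $|x_i|$ steps, so $\prob(|x_i|>\ell+3Nj)\leq(1-\theta)^j$ for all $j\geq0$. Thus $|x_i|$ is stochastically dominated by $4\ell G$, where $G\geq1$ is geometric with parameter $\theta$. Since $\expected\,G^2\leq2/\theta^2$, we obtain (c).
\end{proof}

The next example explains why each cut is placed \emph{before} a part of the path that has already been seen.

\begin{example}
Let the letters $a,b$ be uniformly distributed, and let $Q=Q_0=\{q_a,q_b\}$. The state $q_c$ reads only the letter $c$ and moves to either state, so the automaton guesses the next letter. The type of a path is given by its first letter, and $z=a$ is a marker. A block that began at a stopping time could have either type, whereas all our blocks begin with $a$. This automaton is recurrent in the sense of~\cite{MO20}, yet from either state all segments die at once with probability $1/2$. It is therefore an exception to the synchronisation lemma as stated in the arXiv version of that paper.
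\end{example}

\subsection{Loops and convergence}

Fix a factorisation as in Lemma~\ref{l:blocks}. A \emph{loop at $q$} is a segment from $q$ to $q$ over one or more consecutive blocks.

\begin{lemma}\label{l:loop}
A loop at $q$ spends at least $C(x_i)[q,q]-2N$ on each of its blocks $x_i$.
\end{lemma}
\begin{proof}
Write $x_i=zy_iz$, and let $r$ and $r'$ be the states of the loop just before and just after $y_i$. The path that the loop reads before $y_i$ has type $[z]$ by (M1), and so does the path it reads after $y_i$. Hence $q\xrightarrow{z}r$ and $r'\xrightarrow{z}q$. It follows that $C(x_i)[q,q]$ is at most $2|z|$ plus what the loop spends on $y_i$.
\end{proof}

\begin{lemma}\label{l:prefix}
For every ramp $\varphi$, every integer $\ell\geq N$ and $k=\ell^4$,
\[
\expected\,\bigl|\varphi(V_k/k)-\varphi(\val)\bigr|\leq\frac{64N}{\theta\ell}.
\]
\end{lemma}
\begin{proof}
Until the last step, $k\geq1$ is arbitrary. Condition on $(x_0,z)$. Let $F$ be the set of states $q$ that are reachable from $Q_0$ over $x_0$ and satisfy $q\xrightarrow{z}q$. Since $x_0$ ends with $z$, we have $[x_0x_1\cdots x_j]=[x_0]$ for all $j$. So a state that some run visits at two different cuts belongs to $F$. For $q\in F$ put
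\[
\mu_q=\frac{\expected\bigl(C(x_1)[q,q]\bigm|x_0,z\bigr)}{\expected\bigl(|x_1|\bigm|x_0,z\bigr)}\in[0,1],
\qquad
\Delta^q_j=\sum_{i=1}^{j}\bigl(C(x_i)[q,q]-\mu_q|x_i|\bigr).
\]
The summands are i.i.d.\ with mean zero, and the $i$-th has absolute value at most $|x_i|$. Let $Z_k$ be the largest of the numbers $|x_j|$ and $|\Delta_j^q|$ with $0\leq j\leq k$ and $q\in F$. The law of large numbers gives $|x_j|/j\to0$ and $\Delta^q_j/j\to0$, so $Z_k/k\to0$ almost surely. Doob's inequality, averaged over $(x_0,z)$, gives
\begin{equation}\label{e:moment}
\expected\,Z_k^2\leq(k+1)\sigma^2+4nk\sigma^2\leq6nk\sigma^2 .
\end{equation}
We claim that almost surely
\begin{equation}\label{e:claim}
\bigl|\varphi(V_k/k)-\varphi(\val)\bigr|\leq\frac{2N}{\ell}+\frac{4nZ_k}{k}.
\end{equation}

If $F=\emptyset$, there is no run on $x_0\cdots x_n$, by the pigeonhole principle, and hence none on $x_0$. Then either $V_k=\val=\infty$ or $k<|x_0|\leq Z_k$, and \eqref{e:claim} holds in both cases. So let $F\neq\emptyset$ and $\mu=\min_{q\in F}\mu_q$. We show that
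\begin{equation}\label{e:sandwich}
(\mu-2N/\ell)\,k-4nZ_k\ \leq\ V_k\ \leq\ \mu k+3Z_k .
\end{equation}
This is trivial if $k<|x_0|$. Otherwise the first $k$ edges consist of $x_0$, blocks $x_1,\dots,x_j$ with $j<k$, and a possibly empty part of $x_{j+1}$.

\smallskip\noindent\emph{The upper bound}.
Take $q\in F$ with $\mu_q=\mu$. Consider the infinite run that goes to $q$ over $x_0$ and then takes a cheapest segment from $q$ to $q$ on every block. On the three parts just listed it spends at most $Z_k$, $\mu k+Z_k$ and $Z_k$. This proves the upper bound. The run does not depend on $k$, so it also shows $\val\leq\mu$.

\smallskip\noindent\emph{The lower bound}.
Take any run on the first $k$ edges. From the first cut, go to the last cut at which the run is in the same state. Move one block further, and repeat until $x_1\cdots x_j$ is exhausted. No state is used in two stages, so $x_1\cdots x_j$ splits into at most $n$ loops and at most $n-1$ single blocks. The loops thus cover at least $k-(n+1)Z_k$ edges. A loop at $q$ of length $h$ has $q\in F$ and contains at most $h/\ell$ blocks. The sum of $C(x_i)[q,q]$ over these blocks is $\mu_qh$ plus a difference of two values of $\Delta^q$. By Lemma~\ref{l:loop}, the loop costs at least $\mu h-2Z_k-2Nh/\ell$. Weights are non-negative, so the run costs at least
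\[
\mu\bigl(k-(n+1)Z_k\bigr)-2nZ_k-2Nk/\ell\ \geq\ (\mu-2N/\ell)\,k-4nZ_k .
\]

Now \eqref{e:sandwich} gives $\val\geq\limsup_kV_k/k\geq\mu-2N/\ell$. So $\val$ lies in $[\mu-2N/\ell,\mu]$, and $V_k/k$ is within $4nZ_k/k$ of this interval. This proves \eqref{e:claim}.

Finally, let $k=\ell^4$. By \eqref{e:moment} and $n^{3/2}\leq N$, the right-hand side of \eqref{e:claim} has expectation at most
\[
\frac{2N}{\ell}+\frac{4n\sqrt{6n}\,\sigma}{\ell^2}\leq\frac{2N}{\ell}+\frac{60\,n^{3/2}}{\theta\ell}\leq\frac{64N}{\theta\ell}.\qedhere
\]
\end{proof}

\section{Approximation in exponential time}

The prefix in Lemma~\ref{l:prefix} is doubly exponentially long. As in~\cite{MO20}, we reach this length by repeated squaring and rounding.

\begin{lemma}\label{l:square}
Given a ramp $\varphi$ and a rational $\gamma\in(0,1]$, one can compute $\expected\,\varphi(\val)$ up to $3\gamma$ in time $\poly(|\aut|)\cdot(2^{n^2}|\markov|/\gamma)^{O(n^2)}$.
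\end{lemma}
\begin{proof}
Let $\ell$ be the least power of two with $\ell\geq64N/(\theta\gamma)$, and write $k=\ell^4=2^J$. Then
\[
J=O\bigl(2^{n^2}|\markov|^3+\log(1/\gamma)\bigr).
\]
By Lemma~\ref{l:prefix}, it suffices to compute $\expected\,\varphi(V_k/k)$ up to $2\gamma$. Let $\eta$ be the largest power of $1/2$ with $\eta\leq\gamma/J$, and let $H=m(1/\eta+2)^{n^2}$.

A \emph{chain of level $i$} is a Markov chain on $S$, starting in $s_0$, whose letters are $Q\times Q$ matrices with entries in $[0,2^i]\cup\{\infty\}$. If it emits $X_1,X_2,\dots$, its \emph{score} is $\expected\,\varphi(Y)$, where
\[
Y=\frac1k\ \min_{q\in Q_0,\ r\in Q}\ (X_1\otimes\dots\otimes X_{k/2^i})[q,r].
\]
Replacing each letter $a$ of $\markov$ with $C(a)$ gives a chain of level $0$ with score $\expected\,\varphi(V_k/k)$. For $i=1,\dots,J$ we pass from level $i-1$ to level $i$ in three steps. Edges that become equal are always merged, and their probabilities are added.
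\begin{enumerate}
\item \emph{Square.} For every two consecutive edges $(s,X,s')$ and $(s',X',s'')$, the new chain has an edge $(s,X\otimes X',s'')$ with the product of their probabilities. The score does not change.
\item \emph{Round the matrices.} Round every finite entry down to a multiple of $\eta2^i$. There are $k/2^i$ factors, so a finite $Y$ changes by at most $\eta$, and an infinite $Y$ stays infinite. The score changes by at most $\eta$. At most $H$ edges now leave each state.
\item \emph{Round the probabilities.} At each state, round the probabilities of all outgoing edges but one down to multiples of $\eta/(kH)$, and give the remainder to the last edge. This moves mass at most $\eta/k$ at each state. The old and new chains can thus be coupled to agree for $k$ steps with probability at least $1-\eta$, and the score changes by at most $\eta$.
\end{enumerate}
At level $J$ there is a single factor, so the score is an explicit sum over the edges leaving $s_0$. It is within $2J\eta\leq2\gamma$ of the initial score.

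After each round there are at most $mH$ edges, their probabilities have the common denominator $kH/\eta$, and the finite entries of their matrices have $O(J+\log(1/\eta))$ bits. The total time is therefore polynomial in $|\aut|$, $|\markov|$, $J$ and $H$. Since $1/\eta\leq2J/\gamma$, the bound follows.
\end{proof}

\begin{theorem}[Michaliszyn and Otop]\label{th:main}
Let $\aut$ be a non-deterministic $\flimavg$-automaton with arbitrary rational weights.
\begin{enumerate}[(1)]
\item The function $\val$ is measurable.
\item For every Markov chain $\markov$, the approximate expected value and approximate distribution questions can be answered in time exponential in $|\aut|$ and polynomial in $|\markov|$ and $1/\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{l:borel}. For (2), normalise the weights, and apply Lemma~\ref{l:ramps} and then Lemma~\ref{l:square} with $\gamma=\epsilon^2/4$. Normalisation divides $\epsilon$ by $2^{|\aut|+1}$, so in terms of the original input the time is $2^{\poly(|\aut|)}\cdot(|\markov|/\epsilon)^{O(n^2)}$.
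\end{proof}

\section{Making the degree independent of the automaton}

The exponent $O(n^2)$ arises only because a chain may use all the rounded matrices. We show that few of them suffice. An \emph{orthant} of the grid $\{0,\dots,2^b-1\}^d$ is the set of its points that satisfy a given lower bound in each coordinate.

\begin{lemma}\label{l:thin}
Let $\nu$ be a distribution on this grid, given as a list of points with rational probabilities. Let $\eta\in(0,1]$ be rational and $t=(b+1)^d$. In time polynomial in the input length, $t$ and $1/\eta$, one can find a distribution $\nu'$ on at most $1+2dt^2/\eta$ of the listed points that differs from $\nu$ by at most $\eta$ on every orthant.
\end{lemma}
\begin{proof}
A \emph{box} is a subset of the grid obtained from the whole grid by repeatedly halving along some coordinate. Each point lies in $t$ boxes, and each orthant is a disjoint union of at most $t$ boxes. Call a box $B$ \emph{heavy} if $\nu(B)\geq\eta/t$. There are at most $t^2/\eta$ heavy boxes, and we find them by inspecting the boxes around each listed point. Each has at most $2d$ halves.

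We require that $\nu'$ be non-negative, be supported on the listed points, and agree with $\nu$ on the whole grid and on all halves of heavy boxes. These are at most $1+2dt^2/\eta$ linear equations, and $\nu$ satisfies them. A feasible rational system of linear equations in non-negative unknowns has a solution with no more non-zero coordinates than equations, and one can be found in polynomial time~\cite{Schrijver}. Let $\nu'$ be such a solution.

Consider a box $B$ and a sequence of halvings that leads to it. If all boxes in this sequence are heavy, then $\nu'(B)=\nu(B)$. Otherwise the first one that is not heavy is a half of a heavy box. It contains $B$ and has mass below $\eta/t$ under both distributions. In either case $|\nu'(B)-\nu(B)|\leq\eta/t$, and we sum over the boxes that make up an orthant.
\end{proof}

\begin{theorem}\label{th:degree}
Both questions of Theorem~\ref{th:main} can be answered in time $2^{\poly(|\aut|)}\cdot(|\markov|/\epsilon)^{O(1)}$, where the exponent $O(1)$ is an absolute constant.
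\end{theorem}
\begin{proof}
We insert one step between steps 2 and 3 in the proof of Lemma~\ref{l:square}. Group the edges by source, target and the set $R\subseteq Q\times Q$ of positions of finite entries. There are at most $N$ groups. Measured in units of $\eta2^i$, the matrices of a group are points of the grid with $d=|R|$ and $2^b=2/\eta$. Apply Lemma~\ref{l:thin} to the conditional distribution within each group, keeping the total probability of the group. A group with $R=\emptyset$ has one edge and is left alone.

\smallskip\noindent\emph{The error}.
The sequence of groups visited by the chain has the same law as before. Conditioned on this sequence, the matrices $X_1,\dots,X_{k/2^i}$ are independent, so we may change their laws one at a time. Fix all of them except one, $X$, whose group has $R\neq\emptyset$. Since $\varphi$ is non-decreasing, there are constants $c_{qr}\in[0,\infty]$ with
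\[
\varphi(Y)=\min_{(q,r)\in R}\varphi\Bigl(\frac{c_{qr}+X[q,r]}{k}\Bigr).
\]
Hence, for every $y$, the condition $\varphi(Y)>y$ defines an orthant, and its probability changes by at most $\eta$. As $X$ ranges over its group, $\varphi(Y)$ stays in an interval of length $2^i/k$. Integrating over $y$ in this interval shows that the expectation changes by at most $\eta2^i/k$. Over all $k/2^i$ factors, the score changes by at most $\eta$. The final error thus grows from $3\gamma$ to at most $4\gamma=\epsilon^2$, which still suffices for Lemma~\ref{l:ramps}.

\smallskip\noindent\emph{The running time}.
We have $t\leq(b+1)^{n^2}\leq(n^2)!\,e^{b+1}\leq16\,(n^2)!/\eta^2$. Step 3 creates no edges, so every round ends with a number of edges polynomial in $N$, $(n^2)!$ and $1/\eta$. Their probabilities again have $O(\log(kH/\eta))$ bits. The total time is therefore bounded by a fixed polynomial in $|\aut|$, $|\markov|$, $N$, $(n^2)!$, $J$ and $1/\eta$. In terms of the original input, each of these is at most $2^{\poly(|\aut|)}\cdot(|\markov|/\epsilon)^{O(1)}$.
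\end{proof}

\end{document}
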